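\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Recovery of disorder correlations from optical absorption in random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for the optical absorption of Frenkel excitons in a
chain with correlated binary disorder is studied analytically. We prove
that, if defects form independent clusters of arbitrary random size, one
broadened line shape determines the entire size distribution, at any
concentration and coupling. For negative coupling and defects lying above
the host, it also determines both transition frequencies, the coupling and
the instrumental width. Two spectra suffice if the host segments have an
arbitrary length distribution as well. In general, however, no number of
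spectra suffices. We construct arbitrarily large families of random
lattices with paired defects, not related by reflection, whose averaged
Green functions coincide for all energies, momenta and model parameters.
\end{abstract}

\maketitle

\section{Introduction}

Short-range correlations can change the physics of a random chain in ways
that its composition does not suggest. Grouping the defects in pairs is
enough to create extended states \cite{Dunlap}, and the same can happen in
random arrangements of two longer blocks \cite{JSS}. It is therefore useful
to have a way of measuring such correlations. Dom\'{\i}nguez-Adame,
Maci\'a and S\'anchez \cite{DMS} found by numerical simulation that pairing
leaves a mark on the absorption spectrum of Frenkel excitons. They related
the energies and intensities of the satellite lines to the model parameters
through a two-center approximation, and concluded that correlations can be
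detected optically. Their analysis compares two prescribed kinds of disorder
and relies on resolved satellites. Work on correlated Gaussian disorder
\cite{Knapp,Adame,Malyshev} likewise computes the line shape from given
statistics, and low-order spectral moments have long been used for mixed
crystals \cite{VKE,Hoshen}. On the inverse side, C\^arstea \cite{Carstea}
recently recovered the pointwise mean and variance of a random potential in
the continuum from the averaged Green operator, and its full law in certain
finite-dimensional models. As far as we know, it has not been established
how much of the infinite hierarchy of spatial correlations is fixed by an
absorption spectrum.

In this paper we address that question without approximations. We first
replace the choice between paired and unpaired disorder by a complete
reconstruction, valid in an infinite-dimensional class that contains both.
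No line needs to be resolved or assigned. We then show that some restriction
on the class is unavoidable. Different structures can have the same
diffraction pattern \cite{Hoeffe}, but this only requires equal pair
correlations. Different periodic chains can have the same bands, owing to
trace identities for $2\times2$ matrices \cite{Horowitz,Bochi}, but traces
do not give oscillator strengths. We find random lattices for which all
these quantities agree at once. The results thus indicate both what can and
what cannot be learned about the sequence of a copolymer from its linear
absorption, within the one-dimensional model.

\section{Model}

With $\hbar=1$, the Frenkel Hamiltonian acts on one-exciton amplitudes as
\begin{equation}
(H\psi)_n=V_n\psi_n+T(\psi_{n+1}+\psi_{n-1}),\qquad V_n=V+\lambda\omega_n .
\label{H}
\end{equation}
Here $\omega_n=0$ at host sites and $\omega_n=1$ at defects, whose
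transition frequency is $V'=V+\lambda$. Both $\lambda$ and $T$ are nonzero.
The sequence $\omega$ is stationary and ergodic, and brackets denote its
average. We write $P(\cdots)$ for the probability of a pattern on
consecutive sites. The defect concentration is $c=P(1)$, with $0<c<1$, and
the number of defect clusters per site is $\rho=P(01)$.

Two classes of disorder will be considered. In a {\em cluster lattice}, the
numbers of defects between successive host sites are independent and take
the value $m\ge0$ with probability $r_m$. The distribution $(r_m)$ is
arbitrary, except that its mean is finite and $0<r_0<1$. Uncorrelated
disorder has $r_m=(1-c)c^m$. The random-dimer lattice has
$r_{2j}=(1-p)p^j$ and $r_{2j+1}=0$, with $p=c/(2-c)$. Any mixture of
monomers, dimers, trimers and longer clusters is allowed. In the wider class
of {\em run lattices}, host runs and defect runs alternate with independent
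lengths, drawn from two arbitrary distributions of finite mean.

Let $\phi_a$ and $E_a$ be the eigenstates and energies of a ring of $N$
sites. The distribution of oscillator strength is
$N^{-1}\sum_a|\sum_n\phi_a(n)|^2\delta(E-E_a)$. By the ergodic theorem its
moments converge as $N\to\infty$, and the limit is the probability measure
$A$ defined by
\begin{equation}
\int F(E)\,dA(E)=\av{[F(H){\bf 1}]_0}
\label{A}
\end{equation}
for polynomials $F$, where ${\bf 1}$ is the constant sequence. It is
supported in $|E-E_0|\le R$, with $E_0=V+2T$ and $R=4|T|+|\lambda|$. For an
instrumental width $\alpha>0$ the line shape is
\begin{equation}
I(E)=\frac{\alpha}{\pi}\int\frac{dA(E')}{(E-E')^2+\alpha^2}.
\label{I}
\end{equation}
The time-integral formula used in Ref.~\onlinecite{DMS} gives $I(E)-I(-E)$,
which includes the antiresonant term. We shall see that it carries the same
information when the excitation energies are positive.

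We also need the averaged Green function
\begin{equation}
{\cal G}(k,z)=\av{[(z-H)^{-1}e_k]_0},\qquad (e_k)_n=e^{ikn},\quad k\in\mathbb R .
\label{G}
\end{equation}
For large $|z|$ the inverse exists on bounded sequences as a Neumann series,
and other values of $z$ follow by analytic continuation. At $k=0$ this is
the Stieltjes transform of $A$. Its average over $k$ is the Stieltjes
transform of the density of states.

\section{Results and discussions}

We state our three results first and then derive them in turn.

(i) {\em Among cluster lattices with known $V$, $V'$ and $T$, the line shape
on any energy interval determines every $r_m$. If it is known only that
$T<0$ and $V'>V$, the line shape determines $\alpha$, $V$, $V'$, $T$ and
every $r_m$.} These are the signs considered in Ref.~\onlinecite{DMS}.

(ii) {\em Among run lattices, two line shapes at known parameters with
different ratios $\lambda/T$ determine both length distributions.}

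(iii) {\em For every $q\ge1$ there are $2^q$ distinct ergodic lattices, none
the mirror image of another, that have the same ${\cal G}(k,z)$ for all $k$,
$z$, $V$, $V'$ and $T$. Each is a sequence of two fixed blocks chosen by
independent fair coin tosses, and all defects occur in dimers.}

We begin by removing the broadening. The function (\ref{I}) is real
analytic, so its values on an interval determine it everywhere. Then
$\alpha=\pi\lim_{E\to\infty}E^2I(E)$, and $A$ follows from
\begin{equation}
\int e^{iEt}I(E)\,dE=e^{-\alpha|t|}\int e^{iEt}\,dA(E).
\label{FT}
\end{equation}
If $I(E)-I(-E)$ is given instead, and $A$ is supported in $E>0$, the Fourier
transform is $2ie^{-\alpha|t|}\int\sin(Et)\,dA$. The ratio of its second to
its first derivative at $t=0^+$ is $-2\alpha$, and the sine transform then
gives $A$. In either case we may regard $A$ as known.

Consider the moments $\mu_n=\int(E-E_0)^n\,dA$. We write
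$H-E_0=W+\lambda\omega$, where
$(W\psi)_n=T(\psi_{n+1}+\psi_{n-1}-2\psi_n)$. The operator $W$ annihilates
${\bf 1}$, and $\av{(W\psi)_0}=0$ for any bounded stationary $\psi$. Hence
$\mu_1=c\lambda$ and
\begin{equation}
\mu_{n+2}=\lambda^2\av{\omega_0\,[(W+\lambda\omega)^n\omega]_0},\qquad n\ge0 .
\label{mom}
\end{equation}
We have $\av{(\omega_1-\omega_0)^2}=2\rho$ and
$\av{(\omega_1-\omega_0)(\omega_{-1}-\omega_0)}=P(010)+P(101)$. This gives,
for any stationary disorder,
\begin{align}
\mu_2&=c\lambda^2,\qquad \mu_3=c\lambda^3-2T\lambda^2\rho, \label{m23}\\
\mu_4&=c\lambda^4-4T\lambda^3\rho+2T^2\lambda^2\,[2\rho+P(010)+P(101)].
\label{m4}
\end{align}
The third moment already separates the two models of Ref.~\onlinecite{DMS}
at every concentration, since $\rho=c(1-c)$ for uncorrelated defects and
$\rho=c(1-c)/(2-c)$ for random dimers. In any cluster lattice
$P(101)=\rho^2/(1-c)$, so the number of unpaired defects per site is exactly
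\begin{equation}
P(010)=\frac{\mu_4-c\lambda^4+4T\lambda^3\rho}{2T^2\lambda^2}
-2\rho-\frac{\rho^2}{1-c}.
\label{mono}
\end{equation}

The procedure continues to all orders. Expand the power in (\ref{mom}) into
products of $n$ factors. Each factor is either a hop to the left or right,
with weight $T$, or an on-site term, $-2T$ or $\lambda\omega$. Every product
describes a walk of at most $n$ steps and contains $\omega$ only at visited
sites. All walks fit within $n$ consecutive sites, except the two straight
walks of $n$ hops. With $C_n=\av{\omega_0\omega_n}$ we obtain
\begin{equation}
\mu_{n+2}=2\lambda^2T^nC_n+Q_n,\qquad n\ge1,
\label{walk}
\end{equation}
where $Q_n$ is a linear combination of the probabilities of patterns of
length $n$, with coefficients polynomial in $\lambda$ and $T$.

In a cluster lattice these probabilities are
\begin{equation}
P(1^i\,0\,1^{m_1}0\cdots1^{m_s}0\,1^j)=(1-c)\,t_i\,r_{m_1}\cdots r_{m_s}\,t_j,
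\qquad t_i=1-\sum_{m<i}r_m ,
\end{equation}
and $P(1^n)$ is fixed by normalization. Thus $Q_n$ is a polynomial in
$c,r_0,\dots,r_{n-2}$. On the other hand, $C_n=2c-1+(1-c)u_n$, where $u_n$
is the probability that site $n$ is a host given that site $0$ is. It obeys
$u_n=\sum_{j=1}^nr_{j-1}u_{n-j}$ with $u_0=1$, so it equals $r_{n-1}$ plus a
polynomial in the preceding $r$'s. Taking $n=m+1$ in (\ref{walk}) we find
\begin{equation}
r_m=\frac{\mu_{m+3}-S_m(c,r_0,\dots,r_{m-1})}{2\lambda^2T^{m+1}(1-c)} .
\label{rec}
\end{equation}
The polynomial $S_m$ is obtained from the finite expansion just described,
and its coefficients depend only on $\lambda$ and $T$. Starting from
$c=\mu_1/\lambda$, this recursion yields all the $r_m$. The first part of
(i) is proved.

Although deconvolution is ill posed, each $r_m$ depends on the data in an
almost Lipschitz manner. Take two cluster lattices with the same $V$, $V'$,
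$T$ and $\alpha$, and with concentrations at most $c_*<1$. If
$\epsilon=\int|I-\tilde I|\,dE$ satisfies $0<\epsilon\le1/e$, then
\begin{equation}
|r_m-\tilde r_m|\le C\,\epsilon\,[\ln(1/\epsilon)]^{m+3},
\label{stab}
\end{equation}
with $C$ depending only on $m$, $\lambda$, $T$, $\alpha$ and $c_*$. To see
this, note that by (\ref{FT}) the function
$\int e^{is(E-E_0)/R}\,d(A-\tilde A)$ is bounded by $e^{\alpha/R}\epsilon$
for $|s|\le1$. There it differs from its Taylor polynomial of degree $J$ by
at most $2/(J+1)!$. This is at most $2\epsilon$ if
$J=n+\lceil\ln(1/\epsilon)\rceil$ and $n\ge1$. By V.~A.~Markov's coefficient
inequality \cite{Natanson}, a polynomial of degree $J$ bounded by $1$ on
$[-1,1]$ has $n$th derivative at most $J^n$ in modulus at the origin.
Therefore $|\mu_n-\tilde\mu_n|\le(e^{\alpha/R}+2)(RJ)^n\epsilon$. Since
(\ref{rec}) makes $r_m$ a polynomial in the bounded quantities
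$\mu_1,\dots,\mu_{m+3}$ and $1/(1-c)$, the bound (\ref{stab}) follows.

We next turn to the case of unknown parameters, with $\tau=-T>0$ and
$\lambda>0$. The missing information lies in the low-energy tail of the
spectrum. Now $-W$ generates a random walk that jumps to each neighbor at
rate $\tau$. By the Feynman--Kac formula,
\begin{equation}
Z(t)=\int e^{-t(E-E_0)}\,dA=\av{[e^{-t(W+\lambda\omega)}{\bf 1}]_0}
\end{equation}
is the probability that the walk survives to time $t$ when it is killed at
rate $\lambda$ on defects. With $\nu=-\ln r_0$, we claim that
\begin{equation}
\lim_{t\to\infty}t^{-1/3}\ln Z(t)=-\tfrac32\,(2\pi^2\tau\nu^2)^{1/3}.
\label{DV}
\end{equation}
For independent traps this is the law of Donsker and Varadhan \cite{DV}. We
give a short proof for cluster lattices, using the known idea that the
longest host run controls the lowest level \cite{Bishop}.

Let $\varepsilon(L)=4\tau\sin^2(\pi/2L)$ be the lowest eigenvalue of $W$
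with zero boundary values at two sites a distance $L$ apart. Since
$\varepsilon(L)\sim\pi^2\tau/L^2$,
\begin{equation}
\Lambda(t)=\min_{L\ge2}\,[\nu L+t\varepsilon(L)]
\sim\tfrac32\,(2\pi^2\tau\nu^2t)^{1/3},
\end{equation}
and the same asymptotics holds if $L$ is restricted to even values. For even
$L$, all sites $|n|<L/2$ are hosts with probability $(1-c)r_0^{L-2}$.
Comparison with the eigenfunction $\cos(\pi n/L)\le1$ shows that the walk
remains among them with probability at least $e^{-t\varepsilon(L)}$. Hence
$Z(t)\ge(1-c)e^{-\nu L-t\varepsilon(L)}$, which gives the lower bound in
(\ref{DV}).

For the upper bound put $N=\lceil(1+4\tau)t\rceil$. The number of jumps is
Poisson with mean $2\tau t$, so the walk leaves $[-N,N]$ with probability at
most $e^{-N+2(e-1)\tau t}\le e^{-t}$. The remaining walks contribute at most
$(2N+1)^{1/2}e^{-tE_N}$, where $E_N$ is the lowest eigenvalue of
$W+\lambda\omega$ on real sequences vanishing outside $[-N,N]$. Mark the
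defects in this interval and the two sites $\pm(N+1)$. The quadratic form of
$W+\lambda\omega$ is the sum, over consecutive marked sites $i<j$, of
\begin{equation}
\tau\sum_{n=i}^{j-1}(\psi_{n+1}-\psi_n)^2+\frac{\lambda}{2}(\psi_i^2+\psi_j^2).
\label{piece}
\end{equation}
Continue the restriction of $\psi$ to $[i,j]$ linearly to zero in
$b=\lceil2\tau/\lambda\rceil$ steps on each side. The added gradient energy
is $\tau(\psi_i^2+\psi_j^2)/b$, which does not exceed the last term of
(\ref{piece}). Thus (\ref{piece}) is at least
$\varepsilon(j-i+2b)\sum_{n=i}^j\psi_n^2$. It follows that
$E_N\ge\varepsilon(\ell+1+2b)$, where $\ell$ is the length of the longest
host run in $[-N,N]$. A given value of $\ell$ has probability at most
$(2N+1)r_0^{\ell-1}$. Summing over $0\le\ell\le2N+1$, we get
\begin{equation}
Z(t)\le e^{-t}+(2N+2)^{5/2}e^{\nu(2b+2)}e^{-\Lambda(t)},
\end{equation}
which completes the proof of (\ref{DV}).

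Because $Z(t)\le1$ and $Z(t)$ decays more slowly than any exponential, $E_0$
is the lower edge of the support of $A$. Hence $E_0$, the moments $\mu_n$
and $Z(t)$ are all determined by the spectrum. From $\mu_1=c\lambda$ and
(\ref{m23}), with $\rho=(1-c)(1-r_0)$, we obtain
\begin{equation}
\lambda=\frac{\mu_2}{\mu_1},\qquad c=\frac{\mu_1^2}{\mu_2},\qquad
\tau(1-e^{-\nu})=\frac{\mu_3-c\lambda^3}{2\lambda^2(1-c)} .
\label{par}
\end{equation}
The limit (\ref{DV}) supplies $\tau\nu^2$, so $\nu^2/(1-e^{-\nu})$ is known.
This is a strictly increasing function of $\nu>0$, and it therefore fixes
$\nu$ and then $\tau$. Finally $V=E_0+2\tau$ and $V'=V+\lambda$, after which
(\ref{rec}) applies. This proves the rest of (i).

Let us now allow both kinds of runs to have arbitrary lengths. Suppose that
two run lattices share both spectra in (ii), and let $\Delta$ denote the
difference of a quantity between them. They have the same $c$. Assume by
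induction that they agree on all patterns of length $n\ge1$. Write a pattern
of length $n+1$ as $a\xi a'$, where $a$ and $a'$ are single sites. Summing
$\Delta P(a\xi a')$ over either $a$ or $a'$ gives zero, so
\begin{equation}
\Delta P(a\xi a')=(-1)^{a+a'}\delta_\xi
\end{equation}
for some numbers $\delta_\xi$. If $\xi$ contains both symbols, it contains a
boundary between runs, and the two sides of that boundary are independent.
Then $P(a\xi a')P(\xi)=P(a\xi)P(\xi a')$, whence $\delta_\xi=0$. Moreover,
(\ref{walk}) gives $\Delta C_n=\sum_\xi\delta_\xi=0$. This completes the
step for $n=1$. For $n\ge2$ it leaves a single unknown,
$\delta=\delta_{1\cdots1}=-\delta_{0\cdots0}$.

To find it we examine $\mu_{n+3}$, whose expansion has $n+1$ factors. Only
terms with $\omega$ at two sites at least $n$ apart can contribute to the
difference. These are the two straight walks of $n+1$ hops, and the straight
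walks of $n$ hops with one on-site factor. Indeed, any other walk of $n+1$
hops carries $\omega$ only at its ends, which are at most $n-1$ apart.
Therefore
\begin{align}
\frac{\Delta\mu_{n+3}}{2\lambda^2T^{n+1}}
&=\Delta C_{n+1}-2(n+1)\Delta C_n
+\frac{\lambda}{T}\sum_{j=0}^n\Delta\av{\omega_0\omega_j\omega_n}\nonumber\\
&=\Delta C_{n+1}+(n-1)\frac{\lambda}{T}\,\delta .
\end{align}
The left side vanishes for two different values of $\lambda/T$, so
$\delta=0$. All pattern probabilities thus agree, which proves (ii). The
second spectrum may be taken at $k=\pi$ on the same sample, because
$\psi_n\to(-1)^n\psi_n$ reverses the sign of $T$.

We now come to the lattices that cannot be told apart. The transfer matrix
of a block of $L$ sites is the product, from right to left, of
$\left(\begin{smallmatrix}a_n&-1\\1&0\end{smallmatrix}\right)$ for
$n=0,\dots,L-1$, where $a_n=(z-V_n)/T$. Let $f\ne g$ be two blocks of the
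same length $L$ whose transfer matrices have the same trace for all $z$. Let
$x_j=\pm1$ be a stationary sequence whose law is invariant under $x\to-x$.
Build a lattice by taking its $j$th block to be $f$ if $x_j=1$ and $g$ if
$x_j=-1$, and choose the origin uniformly within block $0$. The key property
is the following {\em reversal identity}:
\begin{quote}
{\em The function ${\cal G}(k,z)$ is unchanged when $x_j$ is replaced by
$\tilde x_j=x_{-j}$, each block keeping its orientation.}
\end{quote}
This operation is not a reflection of the lattice, which would also turn the
blocks around.

It suffices to prove the identity for large $|z|$. Write the two transfer
matrices as $M(x)=D+xB$, with $x=\pm1$. We first show that $D$ has distinct
eigenvalues and $B$ is invertible. The entries $11$, $12$, $21$ and $22$ of
a transfer matrix are, respectively,
\begin{equation}
\prod_{n=0}^{L-1}a_n,\qquad-\prod_{n=1}^{L-1}a_n,\qquad
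\prod_{n=0}^{L-2}a_n,\qquad-\prod_{n=1}^{L-2}a_n,
\label{entries}
\end{equation}
up to terms whose degree in $z$ is lower by at least two. Equal traces thus
imply that $f$ and $g$ have equal sums $\sum V_n$, and so $L\ge2$. The
discriminant $(D_{11}-D_{22})^2+4D_{12}D_{21}$ has degree $2L$ and is
nonzero for large $|z|$. Next, removing the common initial and final parts
of $f$ and $g$ leaves $\det B$ unchanged, since transfer matrices have unit
determinant. The remaining blocks have length $L'\ge2$, equal sums, and
different first and last sites. By (\ref{entries}), the difference of their
transfer matrices has off-diagonal entries of degree exactly $L'-2$ and
diagonal entries of degrees at most $L'-2$ and $L'-3$. Hence $\det B$ has
degree exactly $2L'-4$ and is also nonzero for large $|z|$.

Equality of the traces and determinants of $D\pm B$ gives
$\tr B=\tr(DB)=0$. In an eigenbasis of $D$ this forces the diagonal entries
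of $B$ to vanish. Its off-diagonal entries are nonzero, and rescaling one
basis vector makes them equal. In this basis, with $\sigma={\rm diag}(1,-1)$,
\begin{equation}
M(x)^{\sf t}=M(x),\qquad \sigma M(x)\sigma=M(-x).
\label{sym}
\end{equation}

Place block $j$ on the sites $jL,\dots,jL+L-1$, and let $\psi$ be the
bounded solution of $(z-H)\psi=e_k$. Put $\chi=e^{ikL}$, and let $\Psi_j$ be
the vector $\chi^{-j}(\psi_{jL},\psi_{jL-1})$ expressed in the above basis.
Propagation through a block is an affine map, and every function of
$x_j=\pm1$ is affine in $x_j$. Therefore
\begin{align}
\chi\Psi_{j+1}&=(D+x_jB)\Psi_j+s_0+x_js_1, \label{block}\\
{\cal G}&=\frac1L\sum_{n=0}^{L-1}e^{-ikn}\av{\psi_n}
=\av{(l_0+x_0l_1)\cdot\Psi_0+\beta_0+x_0\beta_1}. \label{out}
\end{align}
The sum over $n$ accounts for the random origin, and the dot product is
bilinear. The vectors $s_0,s_1,l_0,l_1$ and the numbers $\beta_0,\beta_1$ do
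not depend on the law of $x$.

For any constant vector $v$, the recursion
\begin{equation}
\chi\Psi^v_{j+1}=M(x_j)\Psi^v_j+v
\label{aux}
\end{equation}
has exactly one bounded solution. It exists because sources on the last two
sites of each block can produce any $v$, and $z-H$ is invertible on bounded
sequences. It is unique because a bounded solution with $v=0$ extends to a
bounded solution of $(z-H)\psi=0$. Uniqueness also shows that $\Psi^v$ is
linear in $v$ and jointly stationary with $x$. Define a $2\times2$ matrix
$K$ by $Kv=\av{\Psi_0^v}$.

The law of $x$ enters ${\cal G}$ only through $K$. In fact, with
$d=B^{-1}s_1$, the sequence $\Psi_j+d$ solves (\ref{aux}) for
$v=s_0+(\chi-D)d$, so that $\av{\Psi_0}=Kv-d$. Averaging (\ref{block}) and
using $\av{x_0}=0$ gives
\begin{equation}
\av{x_0\Psi_0}=B^{-1}\left[(\chi-D)\av{\Psi_0}-s_0\right].
\end{equation}
These two averages determine (\ref{out}).

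It remains to compare $K$ with the matrix $\tilde K$ of the reversed
sequence. By the second relation in (\ref{sym}), $\sigma\Psi^v$ solves
(\ref{aux}) with $-x$ in place of $x$ and $\sigma v$ in place of $v$. Since
$x$ and $-x$ have the same law, $\sigma K=K\sigma$, and so $K$ is diagonal.
Now let $\Phi$ solve (\ref{aux}) for $\tilde x$ with source $v'$, and put
$\Theta_j=\Phi_{-j}$. Then $\chi\Theta_{j-1}=M(x_j)\Theta_j+v'$.
Stationarity and the first relation in (\ref{sym}) yield
\begin{align}
v\cdot\tilde Kv'&=\av{\Theta_0\cdot[\chi\Psi^v_1-M(x_0)\Psi^v_0]}\nonumber\\
&=\av{[\chi\Theta_{-1}-M(x_0)\Theta_0]\cdot\Psi^v_0}=v'\cdot Kv .
\end{align}
Thus $\tilde K=K^{\sf t}=K$, and the reversal identity is proved.

We can now construct the lattices in (iii). Choose a motif $w$ that begins
and ends with a defect, is not a palindrome, and has only defect runs of
even length. Choose $h$ such that $h-1$ exceeds the length of every host run
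in $w$, and set
\begin{equation}
f_0=w\,0^h,\qquad g_0=0\,w\,0^{h-1}.
\end{equation}
These blocks are cyclic shifts of each other, so their traces agree. Given
signs $\eta_1,\dots,\eta_q$, define longer blocks by
\begin{equation}
(f_j,g_j)=
\begin{cases}
(f_{j-1}f_{j-1}g_{j-1},\;g_{j-1}g_{j-1}f_{j-1}),&\eta_j=+,\\
(g_{j-1}f_{j-1}f_{j-1},\;f_{j-1}g_{j-1}g_{j-1}),&\eta_j=-.
\end{cases}
\label{subst}
\end{equation}
Substitutions of this type are familiar from generalized Morse sequences
\cite{Keane}. At each level $f_j\ne g_j$ and the traces agree, because
$\tr(F^2G)=\tr F\,\tr(FG)-\tr G$ for $2\times2$ matrices of unit
determinant. The lattice ${\cal L}_\eta$ is the concatenation of blocks
$f_q$ and $g_q$, chosen independently with probability $1/2$, with a
uniformly random origin. It is stationary and ergodic, and its defects all
occur in dimers.

For each $j<q$ we may view ${\cal L}_\eta$ as a stationary sequence
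$x^{(j)}$ of blocks $f_j$ and $g_j$. The law of $x^{(j)}$ is invariant under
a global change of sign. The two rules in (\ref{subst}) are reverses of each
other, and the coin tosses are reversible. Hence reversing $x^{(j)}$ gives
the lattice in which $\eta_{j+1},\dots,\eta_q$ have all changed sign. Such
changes, for $j=0,\dots,q-1$, connect any two choices of $\eta$. By the
reversal identity, all $2^q$ lattices have the same ${\cal G}(k,z)$.

To see that they are distinct, put $y^{(j)}_i=x^{(j)}_ix^{(j)}_{i+1}$. The
host runs between motifs have length $h-1$, $h$ or $h+1$, and the length is
$h$ exactly when $y^{(0)}_i=+$. So $y^{(0)}$ can be read from a sample. By
(\ref{subst}), $y^{(j-1)}$ consists of successive triples
$(+,-,-y_i^{(j)})$ if $\eta_j=+$, and $(-,+,-y_i^{(j)})$ if $\eta_j=-$.
Almost surely each $y^{(j)}$ takes both values, so exactly one of the three
residue classes of $y^{(j-1)}$ is nonconstant. That class gives $y^{(j)}$,
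and the order of the other two gives $\eta_j$. Almost every sample therefore
determines $\eta$. Finally, the long host runs enclose copies of $w$ in
every ${\cal L}_\eta$, whereas in a mirror image they enclose the reversed
motif, which is different. This completes the proof of (iii).

A simple example has $q=1$, $f_0=1101111000$ and $g_0=0110111100$. One
lattice is made of the blocks $f_0f_0g_0$ and $g_0g_0f_0$, the other of
$g_0f_0f_0$ and $f_0g_0g_0$. Successive gaps of lengths $4,3,2,3$ between
motifs occur with positive frequency in the first and never in the second.
Yet the position and intensity of every absorption line agree. The ambiguity
also occurs arbitrarily close to the random-dimer lattice. Take for $w$ a
long typical stretch of that lattice, made of complete clusters, and append
a dimer if necessary so that its end clusters differ in size. The longest
host run is then a vanishing fraction of the length of $w$, and $h$ can be
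chosen so as well. As the stretch grows, every pattern probability of
${\cal L}_\eta$ tends to its random-dimer value.

\section{Conclusions}

We have shown that the absorption spectrum of a Frenkel chain contains much
more than a signature of pairing. For independent defect clusters it fixes
the whole size distribution through the recursion (\ref{rec}), at any
concentration and resolution, with the error bound (\ref{stab}). When $T<0$
and $V'>V$ it fixes all the parameters of the Hamiltonian too. That last
step uses the far tail of the spectrum, and we claim uniqueness for it but
no error bound. A second spectrum extends the reconstruction to arbitrary
independent runs. Some structural assumption of this kind is necessary,
since lattices built from two independently chosen blocks can be different
and still share their absorption, density of states and momentum-resolved
spectral function at every coupling. We leave open whether one spectrum
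suffices for all run lattices, and whether the random-dimer lattice itself
shares its spectrum with some other stationary lattice.

\begin{thebibliography}{99}

\bibitem{Dunlap} D. H. Dunlap, H.-L. Wu, and P. Phillips, Phys. Rev. Lett.
{\bf 65}, 88 (1990).

\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math.
Phys. {\bf 233}, 27 (2003).

\bibitem{DMS} F. Dom\'{\i}nguez-Adame, E. Maci\'a, and A. S\'anchez, Phys.
Rev. B {\bf 50}, 6453 (1994); arXiv:cond-mat/9406069.

\bibitem{Knapp} E. W. Knapp, Chem. Phys. {\bf 85}, 73 (1984).

\bibitem{Adame} F. Dom\'{\i}nguez-Adame, V. A. Malyshev, and
A. Rodr\'{\i}guez, Chem. Phys. {\bf 244}, 351 (1999).

\bibitem{Malyshev} V. A. Malyshev, A. Rodr\'{\i}guez, and
F. Dom\'{\i}nguez-Adame, Phys. Rev. B {\bf 60}, 14140 (1999).

\bibitem{VKE} B. Velick\'y, S. Kirkpatrick, and H. Ehrenreich, Phys. Rev.
{\bf 175}, 747 (1968).

\bibitem{Hoshen} J. Hoshen and J. Jortner, Chem. Phys. Lett. {\bf 5}, 351
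(1970).

\bibitem{Carstea} C. I. C\^arstea, {\em A note on several inverse problems
with generally random coefficients}, arXiv:2605.20004.

\bibitem{Hoeffe} M. H\"offe and M. Baake, {\em Surprises in diffuse
scattering}, arXiv:math-ph/0004022.

\bibitem{Horowitz} R. D. Horowitz, Commun. Pure Appl. Math. {\bf 25}, 635
(1972).

\bibitem{Bochi} J. Bochi and P. Laskawiec, {\em Spectrum maximizing products
are not generically unique}, arXiv:2301.12574. Section 3 reviews these
identities and proves by transposition Southcott's theorem that a product in
two $2\times2$ matrices has the same trace as its reverse. Our reversal
identity also uses transposition.

\bibitem{Natanson} I. P. Natanson, {\em Constructive Function Theory},
Vol.~I (Ungar, New York, 1964).

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math.
{\bf 32}, 721 (1979).

\bibitem{Bishop} M. Bishop and J. Wehr, J. Stat. Phys. {\bf 147}, 529
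(2012).

\bibitem{Keane} M. Keane, Z. Wahrscheinlichkeitstheorie verw. Geb. {\bf 10},
335 (1968).

\end{thebibliography}

\end{document}
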